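\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{xspace}
\usepackage{natbib}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\dsum}{d_{\text{sum}}}
\newcommand{\ear}{\textsc{Expanding Approvals Rule}\xspace}
\newcommand{\tgc}{\textsc{Truncated Greedy Capture}\xspace}

\title{Proportional Representation by Expanding Approvals:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Kalayci, Kempe, and Kher proved that the \ear, which sees only the voters' rankings, elects a committee that is $(\alpha,\gamma)$-proportionally representative in every metric consistent with those rankings, for all $\alpha>1$ and $\gamma \approx 1+6.71\cdot\frac{\alpha}{\alpha-1}$.
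We give a half-page proof of this theorem, which also lowers $6.71$ to $4$.
The proof looks at one unelected candidate and one round of the rule, and uses only the triangle inequality and Markov's inequality.

The same approach shortens the proofs of their guarantees without resource augmentation and with known distances.
An example shows that our bound is exact for this rule when all members of a coalition must use the same representatives.
\end{abstract}

\section{Introduction} \label{sec:introduction}

A committee that stands in for an electorate should give each large group of voters a fair number of members close to that group.
The same is asked of a few documents summarizing a collection, or a few facilities serving a city.
\citet{KKK} formalized this demand in metric spaces: a group large enough to claim $t$ seats, with a factor $\alpha$ to spare, should find $t$ committee members whose total distance from it is within a factor $\gamma$ of the best possible.
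Their main theorem says that the \ear of \citet{AL} meets the demand from rankings alone, with
\[
\gamma = 1+\frac{7+\sqrt{41}}{2}\cdot\frac{\alpha}{\alpha-1} \qquad\text{for all } \alpha>1 .
\]

Their proof has three stages.
It first establishes a strengthened form of proportional fairness, by bounding the diameter of an Apollonius circle and solving a quadratic inequality.
It then matches the group's ideal candidates to committee members one by one, deleting voters and invoking the first stage afresh at each step.
Last, it bounds the cost of each matched pair by splitting the group into near and far voters.
\citet{KP25} have since found a short proof of proportional fairness for the rule.
Their argument can be adapted to replace the first stage, but this leaves the other two in place.

Our main contribution (in Section~\ref{sec:main}) is a proof that needs neither proportional fairness nor the iterative matching.
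We show that if a ball around an unelected candidate holds enough voters for $t$ seats, then the ball of four times the radius holds $t$ committee members.
The theorem follows by applying this \emph{once}, with a radius supplied by Markov's inequality.
The complete argument occupies Sections~\ref{sec:key-lemma} and~\ref{sec:main-proof} and relies on no outside result.
Several of its ingredients have close precedents, which we identify in Section~\ref{sec:related-work}.

The remaining results are byproducts, and the main proof does not depend on them.
Section~\ref{sec:no-augmentation} treats $\alpha=1$, Section~\ref{sec:known-distances} treats known distances, and Appendix~\ref{sec:lower-bound} gives a matching example.

\section{The Fairness Concepts} \label{sec:prelims}

A set $V$ of $n$ \emph{voters} and a set $C$ of $m$ \emph{candidates} lie in a space with a pseudo-metric $d$.
A \emph{committee} is a set $R\subseteq C$ of a prescribed size $k<m$, and a \emph{coalition} is any set $S\subseteq V$.
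The \emph{Hare quota} is $p=\lceil n/k\rceil$.
Let $\dsum(X,Y)=\sum_{x\in X}\sum_{y\in Y}d(x,y)$, where we omit the braces around singletons.
Our balls consist of candidates only:
\[
B(x,\delta)=\{c\in C \mid d(x,c)\le\delta\}.
\]

\begin{definition}[\citet{KKK}] \label{def:representative}
Let $\alpha\ge1$. A committee $R$ is \emph{$(\alpha,\gamma)$-proportionally representative} if, for each integer $t\ge1$ and each coalition $S$ with $|S|\ge\alpha tp$,
\begin{equation} \label{eqn:representative}
\sum_{v\in S}\ \min_{R_v\subseteq R,\,|R_v|=t}\dsum(v,R_v)
\ \le\ \gamma\cdot\min_{C'\subseteq C,\,|C'|=t}\dsum(S,C').
\end{equation}
\end{definition}

Keeping only the constraints with $t=1$ gives the \emph{$(\alpha,\gamma)$-core} of \citet{LLSWW}.
The proof of \citet{KKK} yields more than \eqref{eqn:representative}, because it finds one set of representatives for the whole coalition:
\begin{equation} \label{eqn:strong}
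\min_{R'\subseteq R,\,|R'|=t}\dsum(S,R')
\ \le\ \gamma\cdot\min_{C'\subseteq C,\,|C'|=t}\dsum(S,C').
\end{equation}
If \eqref{eqn:strong} holds for all $t$ and $S$ as above, we call $R$ \emph{strongly} $(\alpha,\gamma)$-proportionally representative.
Taking $R_v=R'$ for every $v$ shows that \eqref{eqn:strong} implies \eqref{eqn:representative}.

\section{The Ordinal Model} \label{sec:ordinal}

Each voter $v$ submits a strict ranking $\succ_v$ of $C$, and the rule receives nothing else about $d$.
We assume throughout that $d$ is \emph{consistent} with the rankings: $c\succ_v c'$ implies $d(v,c)\le d(v,c')$.
Let $A_v(\tau)$ be the set of the first $\tau$ candidates in $\succ_v$.
By consistency, \emph{every ball $B(v,\delta)$ centered at a voter $v$ is a prefix of her ranking}, however she orders equidistant candidates.

\section{The Main Result} \label{sec:main}

Algorithm~\ref{alg:ear} is the version of the \ear analyzed by \citet{KKK}.
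In round $\tau$, each voter who is still uncovered starts to support her $\tau$-th choice.
A candidate is elected upon reaching $p$ supporters, and these supporters then leave the process.

\begin{algorithm}[H]
\caption{\ear} \label{alg:ear}
\begin{algorithmic}
\State Start with $R=\emptyset$, all voters uncovered, and an empty set $N_c$ of supporters for each $c\in C$.
\For{round $\tau=1,\dots,m$}
  \For{each voter $v$, in any order}
    \If{$v$ is uncovered and her $\tau$-th choice $c$ is not in $R$}
      \State Add $v$ to $N_c$.
      \If{$|N_c|=p$}
        \State Add $c$ to $R$, and mark the voters in $N_c$ as \emph{covered by $c$}.
        \State Delete these voters from $N_{c'}$ for every $c'\notin R$.
      \EndIf
    \EndIf
  \EndFor
\EndFor
\State Fill $R$ up to size $k$ with any other candidates, and return it.
\end{algorithmic}
\end{algorithm}

The rounds elect at most $n/p\le k$ candidates, so the output has size $k$.
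Our results hold for all of the choices that the algorithm leaves open.

\begin{theorem} \label{thm:main}
For all $\alpha>1$, the output $R$ of the \ear is strongly $(\alpha,\gamma(\alpha))$-proportionally representative, where $\gamma(\alpha)=1+4\cdot\frac{\alpha}{\alpha-1}$.
\end{theorem}

Since $4<\frac{7+\sqrt{41}}{2}$, this contains Theorem~4.1 of \citet{KKK}.
Their Theorem~4.2, which gives $\gamma=O(n/k)$ for $\alpha=1$, follows from the same key lemma in an explicit form.

\begin{theorem} \label{thm:no-augmentation}
The output $R$ of the \ear is strongly $(1,\,9+8p)$-proportionally representative.
\end{theorem}

The proofs use little about the rule.
Following \citet{BP}, a committee $R$ satisfies \emph{rank-PJR+} if the following holds for all positive integers $t$ and $\tau\le m$: whenever a coalition $T$ has $|T|\ge tn/k$ and some $c\notin R$ lies in $A_v(\tau)$ for all $v\in T$, the set $\bigcup_{v\in T}A_v(\tau)$ contains at least $t$ members of $R$.

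\begin{corollary} \label{cor:pjr}
Theorems~\ref{thm:main} and~\ref{thm:no-augmentation} hold for every committee satisfying rank-PJR+.
\end{corollary}

\subsection{Nested Balls: The Key Lemma} \label{sec:key-lemma}

\begin{lemma} \label{lem:ball}
Let $R$ be the output of Algorithm~\ref{alg:ear}, let $c\in C\setminus R$, and let $t\ge1$ be an integer.
If $tp$ voters are within distance $\delta$ of $c$, then $B(c,4\delta)$ contains at least $t$ members of $R$.
\end{lemma}

\begin{proof}
Let $T$ be a set of $tp$ such voters, and let $\tau=|B(c,2\delta)|$.
For each $v\in T$, the triangle inequality gives
\[
c\in B(v,\delta)\subseteq B(c,2\delta)\subseteq B(v,3\delta)\subseteq B(c,4\delta).
\]
The two balls centered at $v$ are prefixes of her ranking.
The first has length at most $\tau$ and the second has length at least $\tau$, so
\begin{equation} \label{eqn:sandwich}
c\in A_v(\tau)\subseteq B(c,4\delta)\qquad\text{for all } v\in T.
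\end{equation}

Now look at the end of round $\tau$.
By \eqref{eqn:sandwich}, each voter in $T$ either belongs to $N_c$ or has been covered by a candidate in $B(c,4\delta)$.
As $c$ is never elected, $|N_c|<p$.
Hence candidates in $B(c,4\delta)$ have covered more than $(t-1)p$ voters.
Each elected candidate covers $p$ voters, so at least $t$ candidates in this ball have been elected.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}} \label{sec:main-proof}

\begin{proof}
Fix a coalition $S$ with $|S|\ge\alpha tp$, and call $f(x)=\dsum(S,x)$ the \emph{cost} of a candidate $x$.
Let $C'$ be any set of $t$ candidates.
We need $t$ members of $R$ whose total cost is at most $\gamma(\alpha)$ times that of $C'$.
If $C'\subseteq R$, take $C'$ itself.
Otherwise, let $c$ be a cheapest candidate in $C'\setminus R$, and put
\[
\delta=\frac{\alpha}{\alpha-1}\cdot\frac{f(c)}{|S|}.
\]
By Markov's inequality, at most a fraction $\frac{\alpha-1}{\alpha}$ of $S$ is farther than $\delta$ from $c$. (If $f(c)=0$, no voter in $S$ is.)
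So at least $|S|/\alpha\ge tp$ voters are within distance $\delta$ of $c$, and Lemma~\ref{lem:ball} provides $t$ members of $R$ in $B(c,4\delta)$.
By the triangle inequality, each such member $r$ has
\[
f(r)\le f(c)+4\delta\,|S|=\gamma(\alpha)\cdot f(c).
\]
Remove $C'\setminus R$ from $C'$, and use these $t$ members to fill the remaining set $C'\cap R$ back up to size $t$.
Every candidate removed costs at least $f(c)$, and every candidate added costs at most $\gamma(\alpha)\cdot f(c)$.
The total cost therefore grows by a factor of at most $\gamma(\alpha)$.
\end{proof}

\subsection{No Augmentation: Proof of Theorem~\ref{thm:no-augmentation} and the Corollary} \label{sec:no-augmentation}

For $\alpha=1$, \citet{KKK} use a four-way case analysis and Vizing's theorem.
We instead apply Lemma~\ref{lem:ball} to the same candidate $c$ with $t$ different radii.

\begin{proof}[Proof of Theorem~\ref{thm:no-augmentation}]
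Coalitions with $|S|\ge2tp$ are handled by Theorem~\ref{thm:main}, as $\gamma(2)=9$.
So let $tp\le|S|<2tp$, and take $f$, $C'\not\subseteq R$, and $c$ as in the previous proof.
Write $F=\dsum(S,C')$, and let $c_0$ be a cheapest candidate in all of $C'$.
For $i=1,\dots,t$, let $\delta_i$ be the $(ip)$-th smallest of the distances $d(v,c_0)$, $v\in S$.
Then
\[
\sum_{i=1}^t\delta_i\le f(c_0)\le \frac{F}{t}
\qquad\text{and}\qquad
|S|\cdot d(c,c_0)\le f(c)+f(c_0)\le 2f(c).
\]
At least $ip$ voters are within distance $d(c,c_0)+\delta_i$ of $c$.
By Lemma~\ref{lem:ball}, at least $i$ members $r\in R$ satisfy
\[
f(r)\le f(c)+4|S|\bigl(d(c,c_0)+\delta_i\bigr)\le 9f(c)+4|S|\,\delta_i .
\]
Grow $C'\cap R$ to size $t$: when the current set has $i-1$ elements, add one of these $i$ members that it does not yet contain.
The resulting set costs at most $9F+4|S|\cdot F/t\le(9+8p)F$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:pjr}]
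Both theorems use the algorithm only through Lemma~\ref{lem:ball}.
The derivation of \eqref{eqn:sandwich} does not involve the algorithm.
Since $|T|=tp\ge tn/k$, rank-PJR+ and \eqref{eqn:sandwich} give the conclusion of the lemma.
\end{proof}

\section{The Case of Known Distances} \label{sec:known-distances}

For a known metric, \citet{KKK} introduce \tgc, a variant of an algorithm of \citet{CFLM}.
It differs from Algorithm~\ref{alg:ear} in that a growing radius replaces the round number: an uncovered voter starts to support a candidate when the radius reaches their distance.
Ties are processed one at a time, and the committee is filled up once the radius has passed all distances.
Their Theorem~5.1 gives $\gamma=1+(2+\sqrt2)\cdot\frac{\alpha}{\alpha-1}$ for this algorithm.

\begin{theorem} \label{thm:known-distances}
For all $\alpha>1$, the output $R$ of \tgc is strongly $\bigl(\alpha,\,1+2\cdot\frac{\alpha}{\alpha-1}\bigr)$-proportionally representative.
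\end{theorem}

\begin{proof}
Suppose that $tp$ voters are within distance $\delta$ of $c\notin R$.
Once all distances up to $\delta$ have been processed, each of these voters either belongs to $N_c$ or has been covered by a candidate within distance $\delta$ of her.
Such a candidate lies in $B(c,2\delta)$.
As $|N_c|<p$ and each elected candidate covers $p$ voters, $B(c,2\delta)$ contains at least $t$ members of $R$.
The proof of Theorem~\ref{thm:main} now applies with $2\delta$ in place of $4\delta$.
\end{proof}

\section{Related Work} \label{sec:related-work}

\subsection{Metric Guarantees from Rankings}

The definition, the theorem, and the stronger inequality \eqref{eqn:strong} are due to \citet{KKK}, and theirs is the only earlier proof of the theorem that we know.
Their Claim~4.10 already turns ranks into distances by counting the candidates that one voter places ahead of $c$ and observing that these are close to a second voter.
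They combine it with a bound of \citet{MS} on Apollonius circles.

The closest precedent for Lemma~\ref{lem:ball} is the work of \citet{KP25}.
The proof of their Theorem~5 picks the voter $u$ of a coalition who ranks $c$ lowest, say in position $\tau$, and shows that the first $\tau$ choices of a voter $v$ are within distance $d(v,c)+2d(u,c)$ of $v$.
Our radius $3\delta$ is a uniform version of that estimate.
They optimize a ratio of distances to obtain $(2+\sqrt5)$-proportional fairness.
For their Theorem~6, on the $q$-core, they also extract several winners from a single rank threshold.
Both results concern deviations that benefit every member of a coalition, and neither bounds the sums in \eqref{eqn:representative}.
Carrying their constant through the matching argument of \citet{KKK} would give the coefficient $3+\sqrt5\approx5.24$ where we have $4$.
What we add is the observation that an absolute radius around one candidate, the cheapest one in $C'\setminus R$, settles the whole comparison.
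This removes both the ratio optimization and the iterative matching.

For a single winner, \citet{AFP} bounded by $11$ the distortion of expanding approvals until some candidate has a majority.
\citet{FP} lowered the bound to $5$.
This supersedes the single-winner corollary of \citet{KKK}, so we do not revisit it.

\subsection{Proportionality in Voting and Clustering}

The count of covered voters that ends the proof of Lemma~\ref{lem:ball} is the standard reason that the \ear is proportional \citep{AL}.
\citet{BP} use it to show that the rule satisfies rank-PJR+.

Proportional fairness in clustering originates with \citet{CFLM}, and its version for sums of distances with \citet{LLSWW}.
Bounding a radius by a coalition's average distance, which we phrase as Markov's inequality, is also the source of the factor $\frac{\alpha}{\alpha-1}$ in \citet{KKK} and \citet{KP24}.
With known distances, the latter obtain the $(\alpha,\frac{2\alpha}{\alpha-1})$-core.
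For the $t=1$ constraints of \eqref{eqn:representative}, this is better than Theorem~\ref{thm:known-distances} by an additive $1$.
\citet{HVE} likewise restrict attention to coalitions of voters near an unselected candidate, in order to verify proportionality efficiently.

\section{Conclusion and Open Questions} \label{sec:conclusion}

The representation guarantee of the \ear comes down to one property: a ball around a losing candidate that holds $t$ quotas of voters holds $t$ winners once its radius is multiplied by four.
For inequality \eqref{eqn:strong}, the resulting bound is exact (Proposition~\ref{prop:tight}).
For inequality \eqref{eqn:representative}, the worst case of the rule lies between $\gamma(\alpha)-2$ and $\gamma(\alpha)$, and we have not determined where.
We also do not know the best guarantee that another ordinal rule could achieve.

\appendix

\section{A Lower-Bound Example} \label{sec:lower-bound}

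\begin{proposition} \label{prop:tight}
Let $\alpha>1$.
For every $\gamma<\gamma(\alpha)$, there is an instance on which the output of Algorithm~\ref{alg:ear} is not strongly $(\alpha,\gamma)$-proportionally representative.
For every $\gamma<\gamma(\alpha)-2$, there is one on which the output is not in the $(\alpha,\gamma)$-core.
\end{proposition}

\begin{proof}
Take an integer $p\ge3$, and let $q=\lceil\alpha p\rceil-(p-2)$ and $L=q(q+1)$.
The space consists of rays numbered $0,\dots,q$, glued at a common origin, with the path metric.
We place voters and candidates as follows.
\begin{itemize}
\item The origin holds a candidate $c$ and a set $Z$ of $p-2$ voters.
\item Each ray $j\ge1$ holds a voter $y_j$ at distance $1$ from the origin, and a set $X_j$ of $2j$ candidates at distance $2$. The sets $X_j$ contain $L$ candidates in total.
\item Each ray $j\ge0$ holds, at distance $4$, a set $O_j$ of voters and a set $D_j$ of $L+2$ candidates, one of which is called $r_j$. Here $|O_0|=2$, and $|O_j|=p-1$ for $j\ge1$.
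\end{itemize}
There are $(q+1)p$ voters, so the quota for $k=q+1$ is $p$.
The rankings begin as shown, which is consistent with the metric, and continue in any consistent way:
\[
Z:\ c\succ X_1\succ\dots\succ X_q\succ r_0,
\qquad
y_j:\ X_j\succ c\succ r_j,
\qquad
O_j:\ r_j\succ D_j\setminus\{r_j\}.
\]

We claim that $r_j$ covers $O_j\cup\{y_j\}$ in round $2j+2$ for each $j\ge1$, that $r_0$ covers $O_0\cup Z$ in round $L+2$, and that nobody else is elected.
These elections take place as stated unless another candidate reaches $p$ supporters first.
As long as the run follows this schedule, $y_j$ supports $c$ only in rounds $2j+1$ and $2j+2$, so $c$ is supported by at most $Z$ and one further voter.
A candidate in $X_j$ has supporters only in $Z\cup\{y_j\}$, and one in $D_j\setminus\{r_j\}$ only in $O_j$.
All of these sets have fewer than $p$ voters.
This proves the claim, so $R=\{r_0,\dots,r_q\}$.

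Consider $t=1$ and the coalition $S=Z\cup\{y_1,\dots,y_q\}$, which has size $\lceil\alpha p\rceil$.
Voters in $Z$ are at distance $4$ from all members of $R$.
Voter $y_j$ is at distance $3$ from $r_j$ and at distance $5$ from the other members.
Thus
\[
\dsum(S,c)=q,\qquad
\min_{r\in R}\dsum(S,r)=4(p-2)+5q-2,\qquad
\sum_{v\in S}\min_{r\in R}d(v,r)=4(p-2)+3q.
\]
As $p\to\infty$, we have $q/p\to\alpha-1$.
The ratios of the last two quantities to the first therefore tend to $5+\frac{4}{\alpha-1}=\gamma(\alpha)$ and $3+\frac{4}{\alpha-1}=\gamma(\alpha)-2$.
\end{proof}

\end{document}
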